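# Subtracting a point mass: a short proof of the $R^*1$ theorem for local Hardy spaces on spaces of homogeneous type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coacalle, Picon and Vasconcelos proved that an inhomogeneous Calderón–Zygmund operator $R$ on a space of homogeneous type is bounded on the local Hardy space $h^p$, $p<1$, if $R^*1$ satisfies a local Campanato condition. We give a short proof with no molecular decomposition, approximate atoms, auxiliary Hardy space or duality theorem. If $a$ is an atom centred at $z$, the weak $(1,1)$ maximal inequality shows that $Ra-(\int Ra)\,\delta_z$ is uniformly bounded in $h^p$. The Campanato condition says exactly that the remaining point mass is uniformly bounded too. Hence the condition is also necessary.

## 1. The theorem

Let $(X,d,\mu)$ be a space of homogeneous type, with $d(x,y)\le A\,(d(x,z)+d(z,y))$ and $\mu$ Borel regular. Put $V_r(x)=\mu(B(x,r))$ and $V(x,y)=V_{d(x,y)}(x)$. Let $\gamma$ be the upper dimension, so that
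$$V_{\lambda r}(x)\lesssim\lambda^\gamma V_r(x)\qquad(\lambda\ge1).$$
Let $\eta$ be the Hölder exponent of the Auscher–Hytönen splines [AH]. Throughout,
$$\alpha=\frac1p-1,\qquad \beta,\theta\in(\gamma\alpha,\eta).$$
Integrals are over $X$ and with respect to $\mu$ unless indicated. We write $L^2_b$ for the $L^2$ functions of bounded support. Implicit constants never depend on points, radii, atoms or test functions.

**The space.** As in [CPV], $h^p$ is the local Hardy space of He, Yang and Yuan, with the standing conventions of [HYY]. Set
$$P_{x,t}(y)=\frac1{V_t(x)+V(x,y)}\Big(\frac{t}{t+d(x,y)}\Big)^{\theta}.$$
Call $\varphi$ an *$(x,t)$-bump* if, for all $y,y'$,
$$|\varphi(y)|\le P_{x,t}(y),\tag{T1}$$
$$|\varphi(y)-\varphi(y')|\le\Big(\frac{d(y,y')}{t+d(x,y)}\Big)^{\beta}P_{x,t}(y)\quad\text{if }d(y,y')\le\frac{t+d(x,y)}{2A}.\tag{T2}$$
The multiples of $(x,t)$-bumps form a space $\mathcal G(\beta,\theta)$ that does not depend on $(x,t)$. It is normed by taking the $(x_0,1)$-bumps as the unit ball, for a fixed $x_0$. The *test functions* are the closure of $\mathcal G(\eta,\eta)$ in $\mathcal G(\beta,\theta)$, and *distributions* are continuous linear functionals on them. Every $L^1$ function is a distribution, and so is every point mass $\delta_z$. For a distribution $f$, put
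$$f^*(x)=\sup\{|\langle f,\varphi\rangle| : \varphi\text{ is a test function and an }(x,t)\text{-bump for some }0<t\le1\}.$$
Then $h^p$ consists of the $f$ with $\|f\|_{h^p}:=\|f^*\|_p<\infty$. For $p\le1$, the functional $\|\cdot\|_{h^p}^p$ is subadditive.

**The operator.** Let $\nu>0$ and $0<s\le\eta$. An *inhomogeneous Calderón–Zygmund operator of order $(\nu,s)$* is a bounded linear operator $R$ on $L^2$ such that
$$Rf(x)=\int K(x,y)f(y)\,d\mu(y)\tag{K0}$$
off the support of $f$, for every $s$-Hölder $f$ of bounded support. The kernel satisfies, off the diagonal,
$$|K(x,y)|\lesssim\frac{\min\{1,d(x,y)^{-\nu}\}}{V(x,y)},\tag{K1}$$
$$|K(x,y)-K(x,z)|\lesssim\Big(\frac{d(y,z)}{d(x,z)}\Big)^s\frac1{V(x,z)}\quad\text{if }2A\,d(y,z)\le d(x,z).\tag{K2}$$
In [CPV], (K2) is also assumed for the transposed kernel. We do not need this.

The function $b=R^*1\in L^2_{\rm loc}$ is defined by $\int Rf=\int bf$ for $f\in L^2_b$. Its existence is checked after Lemma 3. For $B=B(z,r)$, let $b_B$ be the mean of $b$ on $B$, and put
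$$\operatorname{osc}(z,r)=\Big(\frac1{\mu(B)}\int_B|b-b_B|^2\Big)^{1/2}.$$

**Theorem** ([CPV, Theorem 1.2], restated there as Theorem 5.5). *Let $0<p<1$, and let $R$ be an inhomogeneous Calderón–Zygmund operator of order $(\nu,s)$ with $\min\{\nu,s\}>\gamma\alpha$. Suppose that*
$$\operatorname{osc}(z,r)\le C\Big(\frac{V_r(z)}{V_1(z)}\Big)^{\alpha}\qquad(z\in X,\ 0<r<1).\tag{C}$$
*Then $R$ extends uniquely from $L^2_b$ to a bounded operator on $h^p$.*

## 2. Previous work, and what is new

On $\mathbb R^n$, for $n/(n+1)<p<1$, Komori [K] introduced $h^p$ molecules whose integral is bounded rather than zero. Ding, Han and Zhu [DHZ] used them to prove the Euclidean theorem in that range, and also proved a converse. Dafni, Lau, Picon and Vasconcelos obtained sufficient conditions for all $0<p\le1$ [DLPV1] and showed that they are necessary [DLPV2].

On general spaces of homogeneous type, the only proof I know is that of [CPV]. It has four stages.

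1. It builds a space $h^p_\#$ from "approximate atoms" inside the dual of a Lipschitz space. It proves that this space is complete and independent of the integrability exponent of the atoms (§§3.1–3.2).
2. It decomposes "approximate molecules" into approximate atoms (§3.4).
3. It proves $h^p_\#=h^p$, using a maximal estimate for approximate atoms and the duality theorem for $h^p$ (§4).
4. It shows that $R$ maps atoms to approximate molecules, and concludes by the atomic theory of [HYY] (§5).

**The new contribution is the proof.** Stages 1–3 are replaced by Lemmas 1 and 2 below. We subtract a point mass, and then use a single inequality, (6), which holds at all points and scales. The function $Ra$ is never decomposed into atoms, and only its integral and one weighted $L^1$ norm are needed. The method also shows that (C) is necessary, which is not proved in [CPV].

Some ingredients are familiar. On $\mathbb R^n$, Lemma 2 recovers Komori's bound for molecules. Estimating the maximal function of a singular integral directly is classical [S, Chapter III]. Subtracting the value of the test function at the centre is the usual way to treat atoms, including the approximate atoms of [DLPV1, CPV]. Lemma 3 and the final Cauchy–Schwarz step are the standard computations behind stage 4, here needed only in $L^1$ form.

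## 3. Background

We quote three general facts. None concerns singular integrals, and all three also underlie the proof in [CPV].

**(I) Atoms.** An *atom* on $B=B(z,r)$ is a function $a$ vanishing outside $B$, with $\|a\|_2\le\mu(B)^{1/2-1/p}$, and with $\int a=0$ if $r<1$. Thus $\|a\|_1\le\mu(B)^{-\alpha}$. The atoms span $L^2_b$, since every element of $L^2_b$ is a multiple of an atom on a large ball. We use the following from [HYY]; see in particular Theorem 4.13 and Proposition 7.1(i) there.

> Let $\gamma/(\gamma+\eta)<p\le1$. Then $h^p$ is complete, $L^2_b$ is a dense subspace, and every $f\in L^2_b$ is a finite combination $\sum\lambda_ja_j$ of atoms with $\sum|\lambda_j|^p\lesssim\|f\|_{h^p}^p$.

**(II) The maximal theorem.** For a finite positive measure $\sigma$, let $M\sigma(x)=\sup_{t>0}\sigma(B(x,t))/V_t(x)$. Then
$$\mu\{M\sigma>\lambda\}\lesssim\sigma(X)/\lambda.\tag{1}$$
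See [CW, Chapter III]; the covering proof is the same for measures as for functions. By doubling, $P_{x,t}\lesssim\sum_{k\ge0}2^{-k\theta}\,\mathbf 1_{B(x,2^kt)}/V_{2^kt}(x)$. Hence
$$\int P_{x,t}\,d\sigma\lesssim M\sigma(x).\tag{2}$$

**(III) Hölder functions** [AH]. The $\eta$-Hölder functions of bounded support are dense in $L^2$. There is $c\ge1$ such that every ball has a cutoff $\chi$ with
$$\mathbf 1_{B(z,r)}\le\chi\le\mathbf 1_{B(z,cr)},\qquad|\chi(y)-\chi(y')|\lesssim (d(y,y')/r)^\eta.$$

For the Theorem, (III) serves only to apply (K0) to an atom $a$ on $B(z,r)$. Take Hölder functions $f_n\to a$ in $L^2$, apply (K0) to $\chi f_n$, and pass to the limit using (K1). This gives (K0) for $a$ at almost every $x\notin B(z,\kappa r)$, where $\kappa=2Ac$.

## 4. Proof of the Theorem

Fix $\varepsilon$ with $\gamma\alpha<\varepsilon<\min\{\beta,\theta,\nu,s\}$. Given $z\in X$ and $r>0$, put
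$$w_r(x)=\Big(1+\frac{d(x,z)}r\Big)^{\varepsilon}.$$

**Lemma 1.** *For every finite positive measure $\sigma$, we have $\|M\sigma/w_r\|_p\lesssim V_r(z)^\alpha\,\sigma(X)$.*

*Proof.* Since $p<1$, (1) gives Kolmogorov's inequality: for every ball $E$,
$$\int_E(M\sigma)^p\lesssim\int_0^\infty\lambda^{p-1}\min\Big\{\mu(E),\frac{\sigma(X)}\lambda\Big\}\,d\lambda\lesssim\mu(E)^{1-p}\sigma(X)^p.$$
Also $w_r^{-p}\lesssim\sum_{k\ge0}2^{-k\varepsilon p}\,\mathbf 1_{B(z,2^kr)}$ and $1-p=\alpha p$. Therefore
$$\int(M\sigma/w_r)^p\lesssim\sigma(X)^p\,V_r(z)^{\alpha p}\sum_{k\ge0}2^{-kp(\varepsilon-\gamma\alpha)},$$
and the series converges. ∎

**Lemma 2.** *For all $z\in X$, $r>0$ and $F$ with $Fw_r\in L^1$,*
$$\|\delta_z\|_{h^p}\lesssim V_1(z)^\alpha,\tag{3}$$
$$\Big\|F-\Big(\int F\Big)\delta_z\Big\|_{h^p}\lesssim V_r(z)^\alpha\,\|Fw_r\|_1.\tag{4}$$

*Proof.* Let $\varphi$ be an $(x,t)$-bump with $t\le1$. Write $P=P_{x,t}$ and $\rho=d(x,z)$.

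Since $t/(t+\rho)\le1/(1+\rho)$ and $\theta>\varepsilon$, (T1) and doubling give $|\varphi(z)|\lesssim V_{t+\rho}(x)^{-1}w_1(x)^{-1}$. As $z\in B(x,t+\rho)$, we obtain
$$\delta_z^*\lesssim M\delta_z/w_1.\tag{5}$$
Lemma 1 now gives (3).

For (4), we claim that for every $y\in X$,
$$|\varphi(y)-\varphi(z)|\lesssim\frac{w_r(y)}{w_r(x)}\,\big(P(y)+P(z)\big).\tag{6}$$
If $d(y,z)\ge\rho/(2A)$, then $w_r(y)\gtrsim w_r(x)$, and (6) follows from (T1). Otherwise $d(y,z)<\rho/(2A)$. Then (T2) at the point $z$, together with $\beta>\varepsilon$, gives
$$|\varphi(y)-\varphi(z)|\le\Big(\frac{d(y,z)}\rho\Big)^{\varepsilon}P(z)\le\Big(\frac{r+d(y,z)}{r+\rho}\Big)^{\varepsilon}P(z)=\frac{w_r(y)}{w_r(x)}P(z).$$
This proves (6).

Let $\sigma=|F|w_r\,d\mu+\|Fw_r\|_1\,\delta_z$, a measure of mass $2\|Fw_r\|_1$. By (6) and (2),
$$\Big|\Big\langle F-\Big(\int F\Big)\delta_z,\varphi\Big\rangle\Big|=\Big|\int F\,(\varphi-\varphi(z))\Big|\lesssim\frac1{w_r(x)}\int P\,d\sigma\lesssim\frac{M\sigma(x)}{w_r(x)}.\tag{7}$$
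Take the supremum over $\varphi$ and apply Lemma 1. ∎

The last lemma does not use (C).

**Lemma 3.** *If $a$ is an atom on $B=B(z,r)$, then $\|(Ra)\,w_r\|_1\lesssim V_r(z)^{-\alpha}$.*

*Proof.* On $\kappa B=B(z,\kappa r)$ we have $w_r\lesssim1$, so
$$\int_{\kappa B}|Ra|\,w_r\lesssim\mu(B)^{1/2}\|Ra\|_2\lesssim\mu(B)^{-\alpha}.$$
Outside $\kappa B$ we use (K0). If $r<1$, then $\int a=0$, so we may replace $K(x,y)$ by $K(x,y)-K(x,z)$ and apply (K2). If $r\ge1$, note that $d(x,y)\ge d(x,z)/(2A)$ for $y\in B$. Then (K1) and doubling give $|K(x,y)|\lesssim (r/d(x,z))^\nu/V(x,z)$. In both cases, with $\tau=\min\{\nu,s\}-\varepsilon>0$,
$$|Ra(x)|\,w_r(x)\lesssim\Big(\frac r{d(x,z)}\Big)^{\tau}\frac{\mu(B)^{-\alpha}}{V(x,z)}\qquad\text{for a.e. }x\notin\kappa B.\tag{8}$$
By doubling, $V(x,z)\approx V(z,x)$, and $1/V(\cdot,z)$ has integral $\lesssim1$ over each annulus $\{2^kr\le d(\cdot,z)<2^{k+1}r\}$. Summing the factors $2^{-k\tau}$ over $k\ge0$ finishes the proof. ∎

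In particular, $R:L^2(B)\to L^1$ is bounded for every ball $B$ of radius at least $1$. The Riesz representation theorem therefore gives a unique $b\in L^2_{\rm loc}$ with $\int Rf=\int bf$ on $L^2_b$, as asserted in §1.

**Conclusion of the proof.** Let $a$ be an atom on $B=B(z,r)$, and put $m=\int Ra$. By (4) and Lemma 3,
$$\|Ra-m\,\delta_z\|_{h^p}\lesssim1.\tag{9}$$
If $r\ge1$, Lemma 3 gives $|m|\lesssim V_r(z)^{-\alpha}\le V_1(z)^{-\alpha}$. If $r<1$, Cauchy–Schwarz gives
$$|m|=\Big|\int(b-b_B)\,a\Big|\le V_r(z)^{-\alpha}\operatorname{osc}(z,r),\tag{10}$$
which is $\lesssim V_1(z)^{-\alpha}$ by (C). In both cases (3) yields $\|m\,\delta_z\|_{h^p}\lesssim1$. Hence $\|Ra\|_{h^p}\lesssim1$.

For $f\in L^2_b$, the finite decomposition in (I) now gives
$$\|Rf\|_{h^p}^p\le\sum|\lambda_j|^p\,\|Ra_j\|_{h^p}^p\lesssim\|f\|_{h^p}^p.$$
Since $L^2_b$ is dense and $h^p$ is complete, $R$ has a unique bounded extension to $h^p$. ∎

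## 5. Two by-products

Nothing in this section is needed for the Theorem.

**Proposition 4 (necessity).** *Let $p$ and $R$ be as in the Theorem, without assuming (C). If $\|Rf\|_{h^p}\lesssim\|f\|_{h^p}$ on $L^2_b$, then (C) holds.*

*Proof.* We first reverse (3). Let $x\in B(z,1)$, and let $\chi$ be the cutoff of $B(x,1)$ from (III), so that $\chi(z)=1$. For $\varphi=\chi$ and $t=1$, the left sides of (T1) and (T2) vanish unless $d(x,y)\le2Ac+1$. In that region $P_{x,1}(y)\approx1/V_1(x)$. So a fixed multiple of $\chi/V_1(x)$ is an $(x,1)$-bump. The same check with exponents $(\eta,\eta)$ shows that it is a test function. Thus $\delta_z^*(x)\gtrsim1/V_1(x)\approx1/V_1(z)$ on $B(z,1)$, and
$$\|\delta_z\|_{h^p}\gtrsim V_1(z)^\alpha.$$

Now let $B=B(z,r)$ with $r<1$ and $\operatorname{osc}(z,r)\ne0$. The atom
$$a=\frac{\overline{(b-b_B)}\,\mathbf 1_B}{\mu(B)^{1/p}\operatorname{osc}(z,r)}$$
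gives equality in (10). By (4) with $F=a$, we have $\|a\|_{h^p}\lesssim1$, so $\|Ra\|_{h^p}\lesssim1$. Estimate (9), which did not use (C), then gives $|m|\,V_1(z)^\alpha\lesssim\|m\,\delta_z\|_{h^p}\lesssim1$. This is (C). ∎

The same pointwise bounds give the endpoint companion [CPV, Theorem 1.3]. It is stated there for the space $h^1_g$ of [DMY], which has the same atomic description as $h^1$.

**Proposition 5 ($p=1$).** *Let $R$ be of order $(\nu,s)$, and suppose that $\operatorname{osc}(z,r)\lesssim1/\log(2+1/r)$ for $r<1$. Then $R$ extends to a bounded operator on $h^1$.*

*Proof.* Here $\alpha=0$. Lemma 3 and the estimates (5)–(8) and (10) did not use $p<1$. Let $a$ be an atom on $B=B(z,r)$, and put $m=\int Ra$ and $g=|Ra|\,w_r$. Then $\|g\|_1\lesssim1$, $\|g\|_{L^2(\kappa B)}\lesssim\mu(B)^{-1/2}$, and $g\lesssim1/\mu(B)$ off $\kappa B$ by (8). Hence $\|g\|_q\lesssim\mu(B)^{-1/q'}$ for $1<q\le2$.

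Choose such a $q$ with $\varepsilon q'>\gamma$. Summing over annuli gives $\|1/w_r\|_{q'}\lesssim\mu(B)^{1/q'}$. Since $M$ is bounded on $L^q$, Hölder's inequality gives $\|Mg/w_r\|_1\lesssim1$.

On $B$, (2) gives $(Ra)^*\lesssim Mg\lesssim Mg/w_r$. Off $B$, (5), (7) and $M\delta_z\le1/V(\cdot,z)$ give
$$(Ra)^*\lesssim\frac{Mg}{w_r}+\frac1{V(\cdot,z)}\Big(\frac1{w_r}+\frac{|m|}{w_1}\Big).$$
Integrating over the annuli of Lemma 3,
$$\|Ra\|_{h^1}\lesssim1+|m|\sum_{k\ge0}(1+2^kr)^{-\varepsilon}\lesssim1+|m|\log(2+1/r).$$
This is bounded, by (10) if $r<1$ and by Lemma 3 if $r\ge1$. Conclude with (I) as before. ∎

## References

[AH] P. Auscher and T. Hytönen, *Orthonormal bases of regular wavelets in spaces of homogeneous type*, Appl. Comput. Harmon. Anal. 34 (2013), 266–296.

[CPV] J. Coacalle, T. Picon and C. Vasconcelos, *Cancellation conditions and boundedness of inhomogeneous Calderón–Zygmund operators on local Hardy spaces associate with spaces of homogeneous type*, arXiv:2412.14994.

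[CW] R. R. Coifman and G. Weiss, *Analyse harmonique non-commutative sur certains espaces homogènes*, Lecture Notes in Math. 242, Springer, 1971.

[DHZ] W. Ding, Y. Han and Y. Zhu, *Boundedness of singular integral operators on local Hardy spaces and dual spaces*, Potential Anal. 55 (2021).

[DLPV1] G. Dafni, C. H. Lau, T. Picon and C. Vasconcelos, *Inhomogeneous cancellation conditions and Calderón–Zygmund type operators on $h^p$*, Nonlinear Anal. 225 (2022), 113110.

[DLPV2] G. Dafni, C. H. Lau, T. Picon and C. Vasconcelos, *Necessary cancellation conditions for the boundedness of operators on local Hardy spaces*, Potential Anal.; arXiv:2210.05786.

[DMY] G. Dafni, E. Mombourquette and H. Yue, *Some characterizations of local bmo and $h^1$ on spaces of homogeneous type*, RIMS Kôkyûroku Bessatsu B56 (2016), 187–215.

[HYY] Z. He, D. Yang and W. Yuan, *Real-variable characterizations of local Hardy spaces on spaces of homogeneous type*, Math. Nachr. 294 (2021), 900–955; arXiv:1908.01911.

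[K] Y. Komori, *Calderón–Zygmund operators on $H^p(\mathbb R^n)$*, Sci. Math. Jpn. Online 4 (2001), 35–44.

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
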